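# A short proof of the likelihood-ratio formula for guided Markov processes

Claude

*Autonomous unpublished manuscript*

## Abstract

The main theorem of Corstanje, van der Meulen and Schauer expresses the law of a conditioned Markov process as a reweighting of the law of a guided process, up to the conditioning time. We prove their identity in two short steps. By Fatou's lemma, the reweighted guided law is dominated by the conditioned law. The two measures have the same mass on the relevant event, so they agree there. One of the five original hypotheses is not needed.

Two accompanying claims are false as printed: that the weights always converge pathwise, and the theorem's closing assertion of equivalence. We give counterexamples, prove the identity without assuming pathwise convergence, and give necessary and sufficient conditions for equivalence.

## 1. The theorem and previous work

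### 1.1 Setting

We use the setting and numbering of the arXiv version of [1], writing $g$ for its $\tilde h$. We abbreviate $E[Y\mathbf 1_B]$ to $E[Y;B]$.

Under $P$, let $X$ be a Markov process on a Polish space, started at $x_0$, with natural filtration $(\mathcal F_t)$ and space-time generator $\mathcal A$. Let $h$ and $g$ be positive functions in the domain of $\mathcal A$, with $\mathcal Ah=0$. For $t<T$ put

$$
\Psi_t=\exp\int_0^t\frac{\mathcal Ag}{g}(s,X_s)\,ds,\qquad
D_t^\star=\frac{h(t,X_t)}{h(0,x_0)},\qquad
D_t^\circ=\frac{g(t,X_t)}{g(0,x_0)\Psi_t}.
$$

The standing assumption of [1] is that $D^\star$ and $D^\circ$ are $P$-martingales on $[0,T)$. The *conditioned law* $P^\star$ and the *guided law* $P^\circ$ have these densities with respect to $P$ on each $\mathcal F_t$, $t<T$. This is the exponential change of measure of [9].

The densities determine the two laws on $\mathcal F=\sigma(\bigcup_{t<T}\mathcal F_t)$, and we work on this σ-field, as is implicit in [1]. With the usual convention $X_T=X_{T-}$, it describes the whole path on $[0,T]$.

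Fix $t_0\in[0,T)$, a continuous function $\kappa:[t_0,T)\to(0,\infty)$, and events $A_k(t)\in\mathcal F_t$ for $k\ge1$ and $t\in[t_0,T)$. Define

$$
W_t=\frac{g(0,x_0)}{h(0,x_0)}\,\kappa(t)\Psi_t,\qquad
A_k=\bigcap_{t}A_k(t),\qquad A=\bigcup_kA_k .
$$

Assumption 3.1 of [1] consists of five conditions.

**(a)** $A_k(t)$ increases in $k$ and decreases in $t$.

**(b)** $X$ has a transition density $p$ with respect to a measure $\nu$, and for all $s<T$ and all $x$,
$$
h^\sharp(t;s,x):=\int\kappa(t)g(t,y)\,p(s,x;t,y)\,\nu(dy)\longrightarrow h(s,x)\qquad(t\uparrow T).
$$

**(c)** The random variables $h^\sharp(t;s,X_s)$, $t_0\le s<t<T$, are $P$-a.s. bounded.

**(d)** $\displaystyle\lim_{k\to\infty}\lim_{t\uparrow T}E^\star\Big[\kappa(t)\frac{g(t,X_t)}{h(t,X_t)};A_k(t)\Big]=P^\star(A)$.

**(e)** For each $k$ there is a bound $C_k$ such that $P^\circ$-a.s., $W_t\mathbf 1_{A_k(t)}\le C_k$ for all $t$.

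In (e) we allow $C_k$ to be a constant or any $P^\circ$-integrable random variable. This is what the use of dominated convergence in [1] requires. An a.s. finite bound would not suffice (Example 2).

Under (a)–(e), [1] asserts the following.

- **(L)** $W_t$ converges $P^\circ$-a.s. on $A$. The limit $W$ is written $\frac{g(0,x_0)}{h(0,x_0)}\Psi_T^\kappa$ there.
- **(I)** $E^\star[f;A]=E^\circ[fW;A]$ for measurable functionals $f$ of the path.
- **(E)** "In particular", if $P^\circ(A)=1$, then $P^\star$ and $P^\circ$ are equivalent and $dP^\star/dP^\circ=W$.

Statement (L) is Lemma 3.2 of [1] and serves to define the weight. Statements (I) and (E) form its main result, Theorem 3.3.

### 1.2 Previous proofs

For diffusions, Delyon and Hu [2] reach time $T$ by proving $L^1$ convergence of the weights, using the lemmas of Fatou and Scheffé. Schauer, van der Meulen and van Zanten [3] combine Scheffé's lemma with localisation for guided proposals. Their result is extended to hypo-elliptic diffusions in [4].

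The proof of the general theorem in [1] follows the same plan. After Lemma 3.2 and a limit lemma (Lemma B.1), it has five stages:

1. Compute the mass $E^\circ[W;A]$.
2. Show by separate upper and lower estimates that $E^\circ[W_t;\bigcup_kA_k(t)]$ converges to this mass.
3. Interchange the limits in $k$ and $t$.
4. Deduce $L^1$ convergence from Scheffé's lemma.
5. Identify the limit by applying Lemma B.1 again to test functions.

I know of no other proof in this generality. The work on manifolds [5] quotes the theorem. Other later results treat special settings: reaction networks for which the change of measure is a martingale up to $T$ [6], semilinear SPDEs for which $h/g\to1$ uniformly [7], and diffusions conditioned on a bearing [8].

### 1.3 What is new

**Theorem 1.** *Assume (a), (b), (d) and (e). There is a $P^\circ$-integrable $W\ge0$, vanishing off $A$, such that*
$$
\lim_{t\uparrow T}E^\circ[W_t;B]=E^\circ[W;B]\qquad\text{for every }k\text{ and every event }B\subseteq A_k. \tag{1}
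$$
*It equals $\lim_{t\uparrow T}W_t$ at $P^\circ$-almost every point of $A$ where that limit exists. For every $\mathcal F$-measurable $f$ that is nonnegative, or for which either side is absolutely integrable,*
$$
E^\star[f;A]=E^\circ[fW;A]. \tag{2}
$$

Whenever the weight of [1] is defined, (2) is exactly the identity (I). Neither (c) nor (L) is assumed.

The proof keeps stage 1 above, which is due to [1, 3]. It replaces stages 2–5 and Lemma B.1 by a single inequality between measures. No $L^1$ convergence is proved or needed, and no lemma of [1] is used.

Statements (L) and (E) do not follow from (a)–(e). Section 3 proves the exact form of (E), and Section 4 gives the counterexamples.

## 2. Proof of Theorem 1

**The weight.** Fix a sequence $t_n\uparrow T$. If (L) holds, take $W=\lim W_t$ on $A$. Then (1) is dominated convergence, and the reader may skip the next paragraph.

In general, $W_{t_n}\mathbf 1_{A_k}/\sqrt{1+C_k}$ is bounded in $L^2(P^\circ)$ by (e). Pass to a diagonal subsequence along which it converges weakly for every $k$. Testing against $\sqrt{1+C_k}\,\mathbf 1_B$ gives a function $W\ge0$ on $A_k$ satisfying (1) along $(t_n)$. These functions are consistent in $k$, because (1) determines them. By dominated convergence, $W$ is the pathwise limit wherever that exists.

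Set $W=0$ off $A$, and define the measure $\mu(B)=E^\circ[W;B]$.

**Step 1: $\mu\le P^\star$.** The definitions give
$$
D_t^\circ W_t=\frac{\kappa(t)g(t,X_t)}{h(0,x_0)}. \tag{3}
$$
Fix $s<T$. By Bayes' formula, (3), the Markov property and (b),
$$
E^\circ[W_{t_n}\mid\mathcal F_s]=\frac{h^\sharp(t_n;s,X_s)}{h(0,x_0)D_s^\circ}\longrightarrow\frac{D_s^\star}{D_s^\circ}\qquad P^\circ\text{-a.s.}
$$
Hence, for $B\in\mathcal F_s$,
$$
\mu(A_k\cap B)=\lim_nE^\circ\big[E^\circ[W_{t_n}\mathbf 1_{A_k}\mid\mathcal F_s];B\big]\le E^\circ\Big[\frac{D_s^\star}{D_s^\circ};B\Big]=P^\star(B).
$$
The inequality is Fatou's lemma for the upper limit, with integrable majorant $E^\circ[C_k\mid\mathcal F_s]$.

Letting $k\to\infty$ gives $\mu\le P^\star$ on the algebra $\bigcup_{s<T}\mathcal F_s$. In particular $\mu$ is finite, so the events satisfying $\mu(B)\le P^\star(B)$ form a monotone class. Thus $\mu\le P^\star$ on $\mathcal F$.

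**Step 2: $\mu(A)=P^\star(A)$.** By (3), the expectation in (d) equals $E^\circ[W_t;A_k(t)]$. This differs from $E^\circ[W_t;A_k]$ by at most $E^\circ[C_k;A_k(t)\setminus A_k]$, which tends to $0$ by (a). Its limit along $(t_n)$ is therefore $\mu(A_k)$, and (d) says that $\mu(A)=P^\star(A)$.

**Conclusion.** The measure $P^\star-\mu$ is nonnegative and gives mass zero to $A$. So $P^\star=\mu$ on all events contained in $A$, which is (2).

Finally, (2) determines $W$ almost surely. Every sequence $t_n\uparrow T$ therefore has a subsequence along which (1) holds with the same $W$. This proves (1) as $t\uparrow T$. ∎

## 3. When the laws are equivalent

**Corollary 2.** *Assume (a), (b), (d), (e) and $P^\circ(A)=1$. Then*
$$
P^\star(B)=E^\circ[W;B]+P^\star(B\setminus A),\qquad B\in\mathcal F, \tag{4}
$$
*is the Lebesgue decomposition of $P^\star$ with respect to $P^\circ$. Moreover:*

1. *$P^\star\ll P^\circ$ if and only if $P^\star(A)=1$, that is, the limit in (d) equals $1$. In that case $dP^\star/dP^\circ=W$.*
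2. *$P^\circ\ll P^\star$ if and only if $W>0$ $P^\circ$-a.s.*

*Proof.* Formula (4) is (2) with $f=\mathbf 1_B$. Its last term is carried by the $P^\circ$-null set $A^c$. This gives the decomposition and assertion 1.

If $W>0$ a.s. and $P^\star(B)=0$, then (4) forces $P^\circ(B)=0$. Conversely, $A\cap\{W=0\}$ is $P^\star$-null by (4). If $P^\circ\ll P^\star$, it is also $P^\circ$-null. ∎

For instance, $W>0$ whenever $\log(\kappa(t)\Psi_t)$ has a finite limit $P^\circ$-a.s.

**The other reading of the terminal event.** The proof in [1] uses the symbol $A(T)$ both for $A$ and for the possibly larger event
$$
A'=\bigcap_t\bigcup_kA_k(t).
$$
Our argument covers either reading. Suppose (d) is assumed with $A'$ on the right. Steps 1 and 2 give
$$
P^\star(A')=\mu(A)\le P^\star(A).
$$
Hence $P^\star(A'\setminus A)=0$, so (d) also holds for $A$. Since $W=0$ off $A$, identity (2) holds with $A'$ in place of $A$.

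Suppose in addition that $P^\circ(A')=1$. Each event $\bigcup_kA_k(t)$ lies in $\mathcal F_t$, where the two laws are equivalent, so it has $P^\star$-probability one. Thus $P^\star(A')=1$, and $P^\star\ll P^\circ$ with density $W$. The laws are equivalent exactly when $W>0$ $P^\circ$-a.s.

In particular, (E) holds word for word once one grants the two facts that its original proof takes for granted: that $A(T)=A'$, and that the limiting weight is positive.

## 4. The corrections are necessary

Examples 1 and 2 show that each condition in Corollary 2 can fail under (a)–(e), even when (L) holds. Example 3 shows that (L) can fail.

Throughout, $T=1$, $t_0=0$, $\kappa\equiv1$ and $\tau=1-t$. We write $\varphi_v$ for the centred normal density of variance $v$. In each example $D^\star$ and $D^\circ$ are local martingales bounded on every $[0,S]$ with $S<1$, and hence are martingales.

If $A_k(t)=\Omega$ for all $k,t$, then (a) is trivial and $A=A'=\Omega$. Condition (d) then follows from (b), because the expectation in (d) is $h^\sharp(t;0,x_0)/h(0,x_0)$.

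### Example 1: a two-state chain for which (E) fails

Let $X$ switch between $0$ and $1$ at rate $1$, with $x_0=0$. Take
$$
h(t,x)=P(X_1=1\mid X_t=x),\qquad g(t,0)=\sqrt\tau,\qquad g(t,1)=1,\qquad A_k(t)=\Omega .
$$
Then $h^\sharp(t;s,x)=p(s,x;t,1)+\sqrt\tau\,p(s,x;t,0)$ is at most $1$ and tends to $h(s,x)$. So (a)–(d) hold. Further,
$$
\frac{\mathcal Ag}{g}(t,0)=-\frac1{2\tau}+\frac1{\sqrt\tau}-1,\qquad \frac{\mathcal Ag}{g}(t,1)=\sqrt\tau-1 .
$$
Both expressions are at most $\tau^{-1/2}$. Hence $\Psi_t\le e^2$, which is (e). Also $\log\Psi_t-\int_0^t(1-s)^{-1/2}ds$ is nonincreasing, so (L) holds.

Let $N_t$ be the event of no jump in $[0,t]$. We have $P(N_t)=e^{-t}$, and on $N_t$,
$$
\Psi_t=\sqrt\tau\,e^{2-2\sqrt\tau-t}.
$$
Therefore
$$
P^\circ(N_t)=e^{-2+2\sqrt\tau}\to e^{-2},\qquad P^\star(N_t)=e^{-t}\,\frac{h(t,0)}{h(0,0)}\to0 .
$$
The event $\bigcap_{t<1}N_t$ is $P^\star$-null but has $P^\circ$-probability $e^{-2}$. The laws are not equivalent, although $A=A'=\Omega$. Thus (E) fails under either reading of $A(T)$.

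### Example 2: the laws can be mutually singular

The following pair of laws is known to be singular [3, Remark 1]. We show that it nevertheless satisfies (a)–(e) with $P^\circ(A)=1$.

Let $X$ be Brownian motion from $0$, and take $h(t,x)=\varphi_\tau(x)$ and $g(t,x)=\varphi_{\tau/2}(x)$. Then $h^\sharp(t;s,x)=\varphi_{t-s+\tau/2}(x)$. The variance here is at least $(1-s)/2$ and tends to $1-s$, which gives (b) and (c). Differentiation gives
$$
\frac{\mathcal Ag}{g}(t,x)=\frac{x^2}{\tau^2}-\frac1{2\tau}.
$$

By Girsanov's theorem, $dX_t=-\alpha X_t\tau^{-1}dt+d\beta_t$ for a Brownian motion $\beta$, where $\alpha=1$ under $P^\star$ and $\alpha=2$ under $P^\circ$. Put $u=-\log\tau$ and $Y_u=X_t/\sqrt\tau$. Then, for another Brownian motion $\beta'$,
$$
dY_u=-(\alpha-\tfrac12)Y_u\,du+d\beta'_u,\qquad \log\Psi_t=\int_0^u(Y_v^2-\tfrac12)\,dv .
$$
The Ornstein–Uhlenbeck process $Y$ has stationary variance $1/(2\alpha-1)$. By the ergodic theorem, $u^{-1}\log\Psi_t$ tends a.s. to $1/2$ under $P^\star$ and to $-1/6$ under $P^\circ$. So $\Psi_t\to\infty$ under $P^\star$, and $\Psi_t\to0$ under $P^\circ$.

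Take $A_k(t)=\{\sup_{s\le t}\Psi_s\le k\}$. Conditions (a) and (e) hold, $P^\circ(A)=1$, and $P^\star(A)=0$. By bounded convergence, $E^\circ[W_t;A_k(t)]\to0$, so (d) holds as well. All the hypotheses of (E) are met, yet the laws are singular.

If instead $A_k(t)=\Omega$, then (a)–(d) hold and $\sup_tW_t<\infty$ $P^\circ$-a.s., but (I) with $f=1$ reads $1=0$. So the bound in (e) cannot be merely a.s. finite.

### Example 3: the weights need not converge pathwise

Let $X=(U,V)$, where $V$ is Brownian motion from $0$ and $U_t=\int_0^tV_s\,ds$. This process has Gaussian transition densities, and $\mathcal A=\partial_t+v\partial_u+\frac12\partial_v^2$. Condition on $V_1=0$ by taking $h(t,u,v)=\varphi_\tau(v)$. Set
$$
r(t,u)=1+\tfrac12\sin(u/\tau),\qquad g=hr,\qquad A_k(t)=\Omega .
$$
Since $r$ does not depend on $v$, we have $\mathcal Ag/g=(\partial_t+v\partial_u)\log r$. Hence
$$
W_t=\Psi_t=r(t,U_t)\in[\tfrac12,\tfrac32],\qquad D_t^\circ=D_t^\star .
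$$
This gives (e). Next,
$$
h^\sharp(t;s,x)=h(s,x)\,E^\star[r(t,U_t)\mid X_s=x]\le\tfrac32\varphi_{1-s}(0),
$$
which gives (c).

Under $P^\star$, $V$ is a Brownian bridge. Given $X_s=x$, the variable $U_t$ is Gaussian with variance $\sigma_t^2\to(1-s)^3/12>0$. Consequently
$$
\big|E^\star[\sin(U_t/\tau)\mid X_s=x]\big|\le e^{-\sigma_t^2/(2\tau^2)}\to0 .
$$
So (b), and with it (d), holds.

Almost surely $U_1\ne0$, so the continuous function $U_t/\tau$ tends to $+\infty$ or $-\infty$. It follows that
$$
\liminf_{t\uparrow1}W_t=\tfrac12,\qquad\limsup_{t\uparrow1}W_t=\tfrac32\qquad P^\circ\text{-a.s.}
$$
Thus (L) fails. Its proof in [1] infers the existence of a limit from continuity and boundedness on $[t_0,T)$. Theorem 1 still applies, and its weight is $W=1$, since $P^\circ=P^\star$.

## References

[1] M. Corstanje, F. van der Meulen and M. Schauer, *Conditioning continuous-time Markov processes by guiding*, Stochastics 95 (2023), 963–996. arXiv:2111.11377.

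[2] B. Delyon and Y. Hu, *Simulation of conditioned diffusion and application to parameter estimation*, Stochastic Process. Appl. 116 (2006), 1660–1675. arXiv:math/0602455.

[3] M. Schauer, F. van der Meulen and H. van Zanten, *Guided proposals for simulating multi-dimensional diffusion bridges*, Bernoulli 23 (2017), 2917–2950. arXiv:1311.3606.

[4] J. Bierkens, F. van der Meulen and M. Schauer, *Simulation of elliptic and hypo-elliptic conditional diffusions*, Adv. Appl. Probab. 52 (2020), 173–212. arXiv:1810.01761.

[5] M. Corstanje, F. van der Meulen, M. Schauer and S. Sommer, *Simulating conditioned diffusions on manifolds*, arXiv:2403.05409.

[6] M. Corstanje and F. van der Meulen, *Guided simulation of conditioned chemical reaction networks*, arXiv:2312.04457.

[7] T. Pieper-Sethmacher, F. van der Meulen and A. van der Vaart, *Simulation of infinite-dimensional diffusion bridges*, arXiv:2503.13177.

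[8] F. van der Meulen, *Conditioning diffusions on a terminal bearing*, arXiv:2610.13659.

[9] Z. Palmowski and T. Rolski, *A technique for exponential change of measure for Markov processes*, Bernoulli 8 (2002), 767–785.
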